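\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\heading}[1]{\par\bigskip\noindent{\Large\bf #1}\par\nopagebreak\medskip}
\newcommand{\result}[2]{\par\medskip\noindent{\bf #1}\ \ {\sl #2}\par\medskip}
\newcommand{\step}[1]{\par\medskip\underline{#1}}

\begin{document}

\hfill{\footnotesize Claude. Autonomous unpublished manuscript}

\begin{center}
{\large\bf The numbers game with arbitrary real amplitudes}
\end{center}

\begin{abstract}
In the numbers game a player repeatedly changes the sign of a positive number at a node of a graph and passes multiples of it to the neighboring nodes. The multipliers are given by edge ``amplitudes.'' For amplitudes of Coxeter type, Donnelly and Eriksson showed that the game on a connected graph can end from a nonzero nonnegative position only for the diagrams of finite Coxeter groups. Here the amplitudes are arbitrary negative real numbers. We show that if all games from one such position end, then all games from all positions end within a uniformly bounded number of moves. This happens exactly when a certain variational quantity is less than $2$. We compare this quantity with the spectral radius, with optimal constants, and show that the two agree exactly for symmetrizable amplitudes. For the weaker requirement that some game end, the spectral radius gives the correct criterion on every bipartite graph and fails to do so on every other graph. The obstruction comes from odd cycles, and we find its exact threshold. Finally, no finite system of polynomial inequalities describes the amplitudes for which all games end.

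\begin{center}
{\small\bf Keywords:}\ numbers game, Dynkin diagram, Perron--Frobenius theory,\\ invariant polytope, odd cycle, semialgebraic set

{\small\bf AMS Subject Classification:}\ 05C57 (15B48, 20F55, 05C50)
\end{center}
\end{abstract}

\heading{1.\ \ Introduction}

Finiteness conditions on weighted graphs often single out the Dynkin diagrams, usually because they force a largest eigenvalue to be less than $2$. Such classifications assume that the weights are integers or are otherwise tied to a Coxeter group. Our main results (Theorems 2.1, 4.1, 5.1, and 6.1) describe what becomes of one of them, the classification for the numbers game obtained by Donnelly and Eriksson in \cite{DE}, when this assumption is removed.

A position in the numbers game places a real number on each node of a finite graph. The player may ``fire'' any node whose number is positive. That number is negated, and each neighbor gains a multiple of it determined by an amplitude on the connecting edge. Play stops when no positive number is left. A connected graph is ``admissible'' if some game from some nonzero nonnegative position stops. Theorems 2.1 and 4.1 of \cite{DE} identify the admissible graphs as the diagrams of the finite irreducible Coxeter groups. Their hypothesis is that the product of the two amplitudes on each edge is $4\cos^2(\pi/m)$ for an integer $m\ge3$, or is at least $4$. By a theorem of Eriksson \cite{ErikEur}, this is exactly the hypothesis under which the outcome of a game does not depend on the player's choices.

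Without the hypothesis, the finiteness question has two readings. We may ask for a nonzero nonnegative position from which \emph{every} game stops, or for one from which \emph{some} game stops. Our first main result (Theorem 2.1) answers the first question for all amplitudes. Such a position exists if and only if all games from all positions have uniformly bounded length. It is also equivalent that some polytope around the origin be closed under firing, or that a quantity $\sigma$, which we call the staircase number, be less than $2$. The proof replaces Coxeter groups and strong convergence by a convexity argument. Theorem 4.1 gives the optimal bounds for $\sigma$ in terms of the spectral radius $\varrho$ and the number of nodes. It also shows that $\sigma=\varrho$ exactly for symmetrizable amplitudes.

Our third main result (Theorem 5.1) concerns the second reading, admissibility itself. We show that the criterion $\varrho<2$ holds for all amplitudes on a given graph if and only if the graph is bipartite. The main step is a sharp obstruction coming from odd cycles, proved by an entropy estimate. It follows that neither $\varrho<2$ nor $\sigma<2$ characterizes admissibility in general. We do not obtain an exact admissibility criterion for all the remaining graphs; see \S7. Our last main result (Theorem 6.1) shows that, on six or more nodes, the condition $\sigma<2$ cannot be expressed by finitely many polynomial inequalities.

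The game goes back to Proctor \cite{Pro} and Mozes \cite{Moz}. Its theory for amplitudes of Coxeter type is due to Eriksson \cite{ErikThesis}, \cite{ErikDisc}, \cite{ErikEur} and is presented in Chapter 4 of \cite{BB}. Donnelly \cite{Don} gave a Coxeter-theoretic proof of the admissibility classification. Variants of the game are studied by Gashi and Schedler \cite{GS} and by Caviedes Castro and Cort\'es-Cruz \cite{CC}. For symmetrizable amplitudes with $\varrho<2$, firings are orthogonal reflections in the walls of a cone. In that case the finiteness of all games is known in another language. It follows from Theorem 2.1 of Athreya, Burdzy, and Duarte \cite{ABD} on foldings, a relative of results of Motzkin and Schoenberg \cite{MS} and Sinai \cite{Sin}. Those arguments use an invariant metric, which is not available in our setting.

\heading{2.\ \ Definitions and the first main result}

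Let $I_n=\{1,\ldots,n\}$. An {\em amplitude matrix} is any real matrix $M=(M_{ij})_{i,j\in I_n}$ with $M_{ii}=2$ and $M_{ij}\le0$ for $i\ne j$. Write $\alpha_i$ for its $i$th row, and set $A:=2E-M$, where $E$ is the identity matrix. Thus $A$ is an arbitrary nonnegative matrix with zero diagonal. Let $\Gamma$ be the directed graph on nodes $\gamma_1,\ldots,\gamma_n$ with an arc $\gamma_i\to\gamma_j$ whenever $A_{ij}>0$. We call $(\Gamma,M)$ a {\em game graph}.

A game graph is {\em connected} if there is a directed path from each node to each other node. It is {\em two-way} if the reverse of each arc is an arc, and then we regard $\Gamma$ as a simple graph. The {\em E-GCM graphs} of \cite{DE} are the two-way game graphs whose amplitude products $M_{ij}M_{ji}$ satisfy the hypothesis recalled in \S1. A {\em one-way cycle} is a game graph whose arcs form a single directed cycle through all the nodes. We say $M$ is {\em symmetrizable} if $MD$ is symmetric for some diagonal matrix $D$ with positive diagonal entries.

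Vectors are rows unless stated otherwise, and inequalities between vectors or matrices are entrywise. Put $\one=(1,\ldots,1)$. A {\em position} is a vector $\lambda\in\mathbb R^n$. It is {\em dominant} if $\lambda\ge0$ and {\em strongly dominant} if all its entries are positive. When $\lambda_i>0$, {\em firing} $\gamma_i$ is the move
\[\lambda\longmapsto\lambda-\lambda_i\alpha_i .\]
A {\em firing sequence} is a finite succession of such moves. A {\em game sequence} is a succession of moves continued for as long as some entry is positive, and it {\em converges} if it is finite. A connected game graph is {\em admissible} if some game sequence from some nonzero dominant position converges. A game graph is {\em terminating} if every game sequence from every position converges. A set of positions is {\em closed under firing} if no firing leads out of it.

Write $\varrho(X)$ for the spectral radius of a nonnegative square matrix $X$. By the Perron--Frobenius theorem, $\varrho(X)$ is an eigenvalue with a nonnegative eigenvector. If the directed graph of $X$ is connected in the above sense, this eigenvalue is simple and has positive left and right eigenvectors. One also has the Collatz--Wielandt formula
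\[\varrho(A)=\max_{0\ne y\ge0}\ \min_{i:\,y_i>0}\frac{(yA)_i}{y_i}.\]
The quantity that governs the game is obtained by replacing the point $y$ in this formula by a path. A {\em staircase} is a finite sequence $y^0\le y^1\le\cdots\le y^m$ of nonzero nonnegative vectors such that $y^p$ differs from $y^{p-1}$ in exactly one coordinate $i_p$, and $y^m=zy^0$ for some real $z>1$. Its {\em value} is
\[\min_{1\le p\le m}\ \frac{2\,(y^pA)_{i_p}}{y^{p-1}_{i_p}+y^p_{i_p}} .\]
Since $A$ has zero diagonal, $(y^pA)_{i_p}=(y^{p-1}A)_{i_p}$. The {\em staircase number} $\sigma(A)$ is the supremum of the values of all staircases. It is nondecreasing in each entry of $A$, and $\sigma(cA)=c\,\sigma(A)$ for $c>0$.

Here is our first main result.

\result{Theorem 2.1}{For a connected game graph $(\Gamma,M)$ the following are equivalent.
\begin{enumerate}
\item[(1)] There is a nonzero dominant position from which every game sequence converges.
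\item[(2)] $(\Gamma,M)$ is terminating.
\item[(3)] There is an integer bounding the lengths of all game sequences from all positions.
\item[(4)] Some convex polytope with the origin in its interior is closed under firing.
\item[(5)] $\sigma(A)<2$.
\end{enumerate}
Conditions (2)--(5) are equivalent for every game graph, connected or not.}

The proof occupies \S3. On an E-GCM graph, Eriksson's Strong Convergence Theorem says that if one game sequence from a position converges, then all do, with the same length and the same terminal position. There condition (1) is the same as admissibility. The classification of \cite{DE} is recovered in Corollary 5.5.

\heading{3.\ \ Proof of the first main result}

Throughout this section $(\Gamma,M)$ is any game graph. We enlarge the set of moves, and then show that each condition of the theorem is equivalent to the finiteness of one number $T(A)$ attached to the enlarged game.

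\step{Step 1: Convexity.}
A {\em partial firing} of $\gamma_i$ is a move $\lambda\mapsto\lambda-f\alpha_i$ whose {\em amount} $f$ satisfies $0<f\le\lambda_i$. An ordinary firing has $f=\lambda_i$.

\result{Lemma 3.1}{If a set of positions is closed under firing, then its convex hull is closed under partial firing.}

{\em Proof.} Let $\lambda=\sum_p c_p\mu^p$ be a convex combination of members of the set, and let $0<f\le\lambda_i$. Put $F=\sum_pc_p\max(\mu^p_i,0)$, so that $F\ge\lambda_i\ge f$. Firing $\gamma_i$ in each $\mu^p$ with $\mu^p_i>0$ shows that $\lambda-F\alpha_i$ is in the hull. The point $\lambda-f\alpha_i$ lies on the segment from $\lambda$ to this point.\QED

\step{Step 2: Comparison.}
A {\em partial play} is a finite sequence of partial firings. Its {\em record} is the vector $x$ for which $x_i$ is the sum of the amounts fired at $\gamma_i$. Its {\em total} is $\sum_ix_i$. Played from $\lambda$, it ends at
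\begin{equation}\tag{3.1}
\lambda-xM=\lambda+xA-2x .
\end{equation}
Let $T(A)\in(0,\infty]$ be the supremum of the totals of partial plays from $\one$. For a single node, $T(A)=1$. For $J\subseteq I_n$ let $A_J$ be the corresponding principal submatrix; clearly $T(A_J)\le T(A)$. Write $\|\lambda\|=\max_i|\lambda_i|$. In the next lemma $A'$ is a second nonnegative $n\times n$ matrix with zero diagonal.

\result{Lemma 3.2}{(1) If $\lambda\le\lambda'$ and $A\le A'$, then a partial play from $\lambda$ for $A$ is, with the same nodes and amounts, a partial play from $\lambda'$ for $A'$. In particular, if $T(A)<\infty$, every partial play from $\lambda$ has total at most $T(A)\|\lambda\|$.
(2) Suppose $T(A)<\infty$ and $0<\epsilon<1/T(A)$. If $A'_{ij}\le A_{ij}+\epsilon$ for all $i,j$, then $T(A')<\infty$.
(3) Suppose $I_n$ is partitioned into $J$ and $J'$ with no arc from $J'$ to $J$. If $T(A_J)$ and $T(A_{J'})$ are finite, so is $T(A)$.}

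{\em Proof.} The first claim of (1) follows by applying (3.1) to each initial part of the play. For the second, take $\lambda'=\|\lambda\|\one$ and rescale. For (2), formula (3.1) shows that a partial play from $\one$ for $A'$ with total $t$ is a partial play from $(1+\epsilon t)\one$ for $A$. So $t\le T(A)(1+\epsilon t)$, which bounds $t$. For (3), consider a partial play from $\one$. Its moves in $J$ have total at most $T(A_J)$. Its moves in $J'$ therefore form a partial play for $A_{J'}$ from $(1+T(A_J)\max_{i,j}A_{ij})\one$.\QED

\step{Step 3: Bounded positions give bounded totals.}

\result{Lemma 3.3}{Suppose the set of positions reachable by firing sequences from some strongly dominant position $\lambda$ is bounded. Then $T(A)<\infty$.}

{\em Proof.} Let $Q$ be the closed convex hull of this set. It is compact, and it is closed under firing by Lemma 3.1 and continuity. It contains $\lambda$ and each $\lambda-\lambda_i\alpha_i$, so each $\alpha_i$ is parallel to its affine hull.

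Consider a line parallel to $\alpha_i$ that meets $Q$. The $i$th coordinate parametrizes this line, and on the intersection with $Q$ it ranges over an interval $[p,q]$. If $q>0$, firing $\gamma_i$ at the upper endpoint shows that $p\le-q$. So $p+q\le0$ in every case. By Fubini's theorem, the centroid of $Q$, taken in its affine hull, has nonpositive $i$th coordinate. This holds for each $i$.

Now $Q$ lies in the closed convex set $\{\lambda-xM: x\ge0\}$. Hence $\lambda\le xM$ for some $x\ge0$. Let $\nu\ge0$ be a column eigenvector of $A$ for $\varrho(A)$. Then $0<\lambda\nu\le(2-\varrho(A))\,x\nu$. So $\varrho(A)<2$, and $M$ is invertible. By Lemma 3.1 the record $x$ of any partial play from $\lambda$ satisfies $\lambda-xM\in Q$, so these records are bounded. Since $\one\le c\lambda$ for some $c>0$, Lemma 3.2.1 gives $T(A)<\infty$.\QED

\step{Step 4: Bounded totals give bounded lengths.}
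The induction in the next proof follows the pattern used for billiards in polyhedral angles (see \cite{Sin}, \cite{Chen}). Time reversal takes the place of an invariant metric.

\result{Lemma 3.4}{If $T(A)<\infty$, then the lengths of all firing sequences from all positions are bounded.}

{\em Proof.} We induct on $n$. There is an $N$ such that any $N$ consecutive firings involve every node. For $n=1$ this is trivial, and otherwise it follows from the induction hypothesis applied to the proper principal submatrices of $A$.

Take a nonempty firing sequence with total $t$, and let $\mu$ be any position it visits. The part after $\mu$ has total at most $T(A)\|\mu\|$. If firing $\gamma_i$ takes $\lambda$ to $\lambda'$, then firing $\gamma_i$ takes $-\lambda'$ to $-\lambda$, with the same amount. So the part before $\mu$, read backwards, is a firing sequence from $-\mu$. Therefore $t\le2T(A)\|\mu\|$.

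Put $K=\max_{i,j}|M_{ij}|$. Consider a block of $N$ consecutive firings that starts at $\mu$ and has total $s$. Each node $\gamma_i$ is fired in the block. At that moment its number lies in $(0,s]$ and differs from $\mu_i$ by at most $Ks$. So $\|\mu\|\le(K+1)s$, whence $t\le2T(A)(K+1)s$. Thus the sequence contains at most $2T(A)(K+1)$ disjoint blocks of length $N$.\QED

\step{Step 5: Staircases.}

\result{Lemma 3.5}{$T(A)<\infty$ if and only if $\sigma(A)<2$.}

{\em Proof.} Suppose $T(A)<\infty$. By Lemma 3.2.2 there is a $c>1$ such that $A'=cA$ has $T(A')<\infty$. Suppose some staircase has value at least $2$ for $A'$. Extend it by $y^{p+m}=zy^p$, and put $\lambda^p=y^pA'-2y^p$. With $i=i_p$ we have
\[0<y^p_i-y^{p-1}_i\le(y^{p-1}A')_i-2y^{p-1}_i=\lambda^{p-1}_i .\]
So $\lambda^p$ arises from $\lambda^{p-1}$ by a partial firing of amount $y^p_i-y^{p-1}_i$. The totals are unbounded, contrary to Lemma 3.2.1. Hence $\sigma(A)\le2/c<2$.

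Now suppose $T(A)=\infty$. A staircase for a principal submatrix becomes a staircase for $A$ of the same value when padded with zeros. So we may assume that $T(A_J)<\infty$ for all proper subsets $J$. Then $n\ge2$, and $\Gamma$ is connected by Lemma 3.2.3. By Lemma 3.4 there is an $N$ such that any $N$ consecutive firings involve every node. By Lemma 3.3 there are firing sequences from $\one$ with arbitrarily large totals.

For a firing sequence from $\one$, let $x^p$ be the record of the first $p$ firings, and put $m_p=\|x^p\|$. If the $p$th firing is at $\gamma_i$, then (3.1) gives
\begin{equation}\tag{3.2}
x^{p-1}_i+x^p_i=1+(x^{p-1}A)_i=1+(x^pA)_i .
\end{equation}
Hence $m_1=1$ and $m_{p+1}\le Cm_p$ for $p\ge1$, where $C=1+\sum_{i,j}A_{ij}$. Since $\gamma_j$ is fired within any $N$ steps, (3.2) also gives $x^{p+N}_j\ge\frac12A_{ij}x^p_i$. Following directed paths, we see that every entry of $x^{p+nN}$ is at least a fixed positive multiple of $m_p$. So there is a $\delta>0$, depending only on $A$, such that
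\[x^p/m_p\in[\delta,1]^n\qquad\mbox{whenever }p>nN.\]

Fix $\epsilon\in(0,1)$. Cover this cube by finitely many sets, in each of which corresponding coordinates of any two points differ by a factor of at most $\sqrt{1+\epsilon}$. Recall that $m_p$ grows by a factor of at most $C$ at each step. So a firing sequence with large enough total has as many indices $p>nN$ as we like for which $\delta m_p\ge1/\epsilon$, with each $m_p$ at least twice the preceding one. Two of these indices, say $p<q$, give points in the same covering set. With $z=m_q/(m_p\sqrt{1+\epsilon})>1$ we obtain
\[zx^p\le x^q\le(1+\epsilon)zx^p .\]
For $p\le s\le q$ let $y^s$ be the entrywise minimum of $x^s$ and $zx^p$. After repetitions are deleted, these vectors form a staircase from $x^p$ to $zx^p$. We have $x^s/(1+\epsilon)\le y^s\le x^s$, and every entry of $x^s$ is at least $1/\epsilon$. By (3.2) the value of this staircase is at least $2(1-\epsilon)/(1+\epsilon)$. Letting $\epsilon\to0$ gives $\sigma(A)\ge2$.\QED

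\step{Conclusion of the proof of Theorem 2.1.}
We use K\"onig's lemma in the following form: if all game sequences from a position converge, then only finitely many positions are reachable from it.

Clearly (3) implies (2). Assume (2). The positions reachable from the $2n$ signed coordinate vectors form a finite set closed under firing. By Lemma 3.1 its convex hull is a polytope as in (4). Such a polytope contains a strongly dominant position, so (4) implies $T(A)<\infty$ by Lemma 3.3. The latter condition implies (3) by Lemma 3.4, and it is equivalent to (5) by Lemma 3.5. Thus (2)--(5) are all equivalent to $T(A)<\infty$.

Clearly (2) implies (1). Finally, let $\Gamma$ be connected, and let $\lambda$ be as in (1). The convex hull $P$ of the positions reachable from $\lambda$ is bounded and closed under partial firing. Partially firing a node by one third of its number leaves that number positive and strictly increases the numbers at its out-neighbors. By connectedness, such moves lead from $\lambda$ to a strongly dominant position. This position lies in $P$, so Lemma 3.3 gives $T(A)<\infty$.\QED

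\heading{4.\ \ The staircase number and the spectral radius}

In this section we determine how far $\sigma(A)$ can be from $\varrho(A)$. For $0\le t\le1$ set
\[H(t)=-t\log t-(1-t)\log(1-t),\qquad \beta(t)=e^{H(t)},\]
with $0\log0=0$. The function $H$ is strictly concave and symmetric about $1/2$, so $\beta(t)<2$ for $t\ne1/2$. For $n\ge2$ put
\[c_n:=\beta(1/n)=\frac{n}{(n-1)^{1-1/n}} .\]
The second main result is:

\result{Theorem 4.1}{For a connected game graph with $n\ge2$ nodes,
\[\varrho(A)\ \le\ \sigma(A)\ \le\ \frac{2}{c_n}\,\varrho(A).\]
Equality holds on the left if and only if $M$ is symmetrizable, and it holds on the right for one-way cycles. In particular, the graph is terminating whenever $\varrho(A)<c_n$. The constant $c_n$ cannot be increased, even for two-way graphs.}

The proof follows two lemmas, in which the hypotheses of the theorem are in force. Given a linear ordering of $I_n$, write $A=U+L$, where $U$ retains the entries $A_{ij}$ with $i$ before $j$ and $L$ retains the others.

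\result{Lemma 4.2}{For each ordering and each $z>1$, we have $\sigma(A)\ge g(z):=2\varrho(zU+L)/(1+z)$.}

{\em Proof.} Let $y$ be a positive left eigenvector of $zU+L$. Multiply its coordinates by $z$ one at a time, in the given order. When coordinate $i$ is raised, the current vector $y'$ satisfies $(y'A)_i=(y(zU+L))_i=\varrho(zU+L)\,y_i$. So this staircase has value $g(z)$.\QED

\result{Lemma 4.3}{Every staircase has value at most $2\varrho(A)/c_n$.}

{\em Proof.} Let the staircase have value $r>0$, and let $v$ be a positive left eigenvector of $A$. All vectors $y$ of the staircase have the same support $J$. Put $w_j=y_j/v_j$ and
\[\Phi=\|w\|\Big/\prod_{j\in J}w_j^{1/n}.\]
Over the whole staircase $\Phi$ is multiplied by $z^{1-|J|/n}\ge1$, so some step does not decrease $\Phi$. That step must increase $\|w\|$. Let $w$ be the vector just before it, and say it raises $w_i$ to $w_i'$. Since $(yA)_i\le\varrho(A)v_i\|w\|$, we have $r(w_i+w_i')\le2\varrho(A)\|w\|$. By the weighted inequality of arithmetic and geometric means, the factor by which $\Phi$ changes satisfies
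\[1\le\frac{w_i^{1/n}(w_i')^{1-1/n}}{\|w\|}\le\frac{w_i+w_i'}{c_n\|w\|}\le\frac{2\varrho(A)}{c_n\,r}.\]
This is the required bound on $r$.\QED

{\em Proof of Theorem 4.1.} The right inequality is Lemma 4.3. The left one follows from Lemma 4.2 on letting $z\to1$. For a one-way cycle ordered along its arcs, $\varrho(zU+L)=z^{1-1/n}\varrho(A)$. If $n\ge3$, taking $z=n-1$ gives equality on the right. If $n=2$, the two bounds coincide.

Suppose $\sigma(A)=\varrho(A)$. Let $v$ and $\nu$ be positive left and right eigenvectors of $A$ with $v\nu=1$. The formula for the derivative of a simple eigenvalue gives
\[g'(1)=vU\nu-\tfrac12\varrho(A)=\tfrac12\,v(U-L)\nu .\]
By Lemma 4.2 this is at most $0$ for every ordering. Reversing the ordering changes its sign, so it always vanishes. Comparing two orderings that differ by exchanging consecutive elements $i$ and $j$, we get $v_iA_{ij}\nu_j=v_jA_{ji}\nu_i$. So $MD$ is symmetric for $D_{ii}=\nu_i/v_i$.

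Conversely, let $MD$ be symmetric, and suppose first that $\varrho(A)<2$. The symmetric matrix $D^{-1/2}MD^{1/2}$ has positive eigenvalues, so $MD$ is positive definite. Write positions as $\lambda=yM$. Firing $\gamma_i$ lowers $y_i$ by $\lambda_i$, and so changes $yMDy^{\sf T}$ by $-2\lambda_i^2D_{ii}+2\lambda_i^2D_{ii}=0$. Hence the positions reachable from $\one$ are bounded, and $\sigma(A)<2$ by Lemmas 3.3 and 3.5. For general $\varrho(A)$, apply this to every multiple $cA$ with $0<c<2/\varrho(A)$. We get $\sigma(A)\le\varrho(A)$.

If $\varrho(A)<c_n$, then $\sigma(A)<2$ and Theorem 2.1 applies. A one-way cycle with $\varrho(A)=c_n$ has $\sigma(A)=2$, so it is not terminating. Adding reverse arcs with small amplitudes does not decrease $\sigma$, and it changes $\varrho$ as little as we please.\QED

\result{Corollary 4.4}{Let $\Gamma$ be a connected simple graph. Termination is equivalent to $\varrho(A)<2$ for every choice of amplitudes on $\Gamma$ if and only if $\Gamma$ is a tree.}

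{\em Proof.} On a tree every amplitude matrix is symmetrizable. If $\Gamma$ has a cycle, choose amplitudes whose products around it in the two directions differ. Then $M$ is not symmetrizable, and after scaling $A$ we have $\varrho(A)<2=\sigma(A)$.\QED

\heading{5.\ \ An admissibility result for arbitrary amplitudes}

We now let the player choose the moves. Call $\Gamma$ {\em bipartite} if its nodes fall into two classes with every arc joining the classes. The {\em mean weight} of a directed cycle of $\Gamma$ is the geometric mean of the entries $A_{ij}$ along its arcs. The third main result is:

\result{Theorem 5.1}{Let $(\Gamma,M)$ be a connected game graph.
\begin{enumerate}
\item[(1)] If $\Gamma$ is bipartite or $M$ is symmetrizable, then $(\Gamma,M)$ is admissible if and only if $\varrho(A)<2$.
\item[(2)] If $(\Gamma,M)$ is admissible, then every directed cycle of odd length $\ell=2k+1$ has mean weight less than
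\[\beta(k/\ell)=\ell\,\big/\big(k^k(k+1)^{k+1}\big)^{1/\ell}.\]
For a one-way cycle of length $\ell$, this condition is also sufficient.
\item[(3)] For a connected simple graph, admissibility is equivalent to $\varrho(A)<2$ for every choice of amplitudes if and only if the graph is bipartite.
\end{enumerate}}

The proof is given after three lemmas. The first half of the next lemma is the argument of \cite[Lemma 4.3]{DE}. The second half is the classical Coxeter plane construction (cf.\ \cite{Ste}), which turns out to need no symmetry.

\result{Lemma 5.2}{A connected admissible game graph has $\varrho(A)<2$. The converse holds if $\Gamma$ is bipartite.}

{\em Proof.} Let $\nu$ be a positive right eigenvector of $A$. Firing $\gamma_i$ changes $\lambda\nu$ by $(\varrho(A)-2)\lambda_i\nu_i$. In a convergent game sequence from a nonzero dominant position, $\lambda\nu$ starts positive and ends nonpositive. So $\varrho(A)<2$.

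For the converse we may assume $n\ge2$, so that $\varrho(A)=2\cos\theta$ with $0<\theta<\pi/2$. Split a positive left eigenvector as $v'+v''$ according to the two classes. Then $v'A=\varrho(A)v''$ and $v''A=\varrho(A)v'$. If $p>0$, firing each node of the first class once takes $pv'+qv''$ to $-pv'+(q+\varrho(A)p)v''$, and similarly for the second class. Start from $(\sin\theta)v'$ and fire the classes alternately. After $r$ sweeps the coefficient is $-\sin r\theta$ on the class just fired and $\sin(r+1)\theta$ on the other. The game ends at the first $r$ with $(r+1)\theta\ge\pi$.\QED

Let $D$ be a diagonal matrix with positive diagonal entries. Replacing $M$ by $D^{-1}MD$ and $\lambda$ by $\lambda D$ does not change the game sequences. So, given a directed cycle of length $\ell=2k+1$ and mean weight $a$, we may index its nodes by $\mathbb Z/\ell\mathbb Z$ and assume that $A_{i,i+1}=a$ for all $i$. We do so in the next two lemmas.

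\result{Lemma 5.3}{A one-way cycle of length $\ell=2k+1$ and mean weight $a<\beta(k/\ell)$ is admissible.}

{\em Proof.} For $0<\theta<\pi/\ell$ define $r>0$ by $r^\ell=\sin((k+1)\theta)/\sin(k\theta)$, and put $\zeta=re^{\theta\sqrt{-1}}$. Then
\begin{equation}\tag{5.1}
\zeta^k+\zeta^{-k-1}=r^{-k-1}\,\frac{\sin\ell\theta}{\sin k\theta}.
\end{equation}
The right side tends to $\beta(k/\ell)$ as $\theta\to0$ and to $0$ as $\theta\to\pi/\ell$. Choose $\theta$ so that it equals $a$. Then the numbers $f_t=r^t\sin t\theta$ satisfy $f_{t+k}+f_{t-k-1}=af_t$ for all integers $t$.

Let $i_t=-2t\in\mathbb Z/\ell\mathbb Z$, so that $i_t+1=i_{t+k}=i_{t-k-1}$. Define a position $\lambda^t$ by placing $f_s$ at $\gamma_{i_s}$ for $t\le s<t+k$, and $-f_s$ at $\gamma_{i_s}$ for $t-k-1\le s<t$. If $f_t>0$, the recurrence shows that firing $\gamma_{i_t}$ takes $\lambda^t$ to $\lambda^{t+1}$. Let $m$ be the largest integer with $m\theta<\pi$. Then $f_1,\ldots,f_m$ are positive. Since $\ell\theta<\pi$, the position $\lambda^1$ is nonzero and dominant, and $\lambda^{m+1}\le0$.\QED

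\result{Lemma 5.4}{If a connected admissible game graph contains a directed cycle of length $\ell=2k+1$ and mean weight $a$, then $a<\beta(k/\ell)$.}

{\em Proof.} Fix a convergent game sequence from a nonzero dominant position. Every node is fired in it. Indeed, an unfired node must start at $0$ and receive nothing, so its in-neighbors are also unfired. By connectedness the initial position would be zero. From now on we consider only the firings at nodes of the cycle. Let $f_t>0$ be the amount fired at time $t$.

\step{Step 1: Gaps.}
The firing times of $\gamma_i$ cut the real line into open intervals, two of them unbounded. Call these the {\em gaps of level $i$}; gaps of different levels are regarded as distinct. For a firing time $t$ of $\gamma_i$, let $t^-$ and $t^+$ be the gaps of level $i$ just before and just after $t$. For a gap $g$ of level $i$, let $S_g$ be the set of firing times of $\gamma_{i-1}$ that lie in $g$, and put $F_g=\sum_{t\in S_g}f_t$.

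During $g$ the number at $\gamma_i$ rises by at least $aF_g$. It starts at $-f_t$ if $g$ has a left endpoint $t$, and otherwise it starts at a nonnegative value. It ends at $f_{t'}$ if $g$ has a right endpoint $t'$, and otherwise it ends at a nonpositive value. Hence
\begin{equation}\tag{5.2}
aF_g\le\sum_{t\ \mathrm{an\ endpoint\ of}\ g}f_t .
\end{equation}

\step{Step 2: A directed graph with spectral radius at least $a$.}
For a nonnegative vector $u$ indexed by the gaps, define $(\Psi u)_g=\max_{t\in S_g}(u_{t^-}+u_{t^+})$, an empty maximum being $0$. Each firing time lies in exactly one set $S_g$, so (5.2) gives
\begin{equation}\tag{5.3}
a\sum_gF_gu_g\ \le\ \sum_tf_t(u_{t^-}+u_{t^+})\ \le\ \sum_gF_g(\Psi u)_g .
\end{equation}
Let $\epsilon>0$. Brouwer's theorem, applied to the normalization of $u\mapsto\Psi u+\epsilon\one$, gives a positive probability vector $u$ and a number $r$ with $\Psi u+\epsilon\one=ru$. By (5.3), $r\ge a$. Letting $\epsilon\to0$ along a subsequence, we obtain a probability vector $u$ with $\Psi u=ru$ and $r\ge a$.

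For each $g$ with $S_g\ne\emptyset$, choose $t(g)\in S_g$ attaining the maximum for this $u$. Draw arcs from $g$ to $t(g)^-$ and to $t(g)^+$. The adjacency matrix of the resulting directed graph has the eigenvalue $r$. So some strongly connected component $\mathcal G$ has spectral radius $r_0\ge a$. It suffices to prove that $r_0<\beta(k/\ell)$.

Every arc goes from some level $i$ to level $i-1$. Each vertex of $\mathcal G$ has one or two outgoing arcs. It also has one or two incoming arcs, at most one for each of its endpoints. Order the gaps of each level by time. If $g<g'$, then $t(g)<t(g')$ and so $t(g)^+\le t(g')^-$. Thus the arcs between two consecutive levels can be listed so that both their tails and their heads are weakly increasing.

\step{Step 3: Entropy.}
We use the measure of maximal entropy on $\mathcal G$ (see \cite{Par}). Let $p$ and $q$ be positive right and left eigenvectors of its adjacency matrix. Give each vertex $g$ the mass $m_g=q_gp_g$, and each arc $e=(g,h)$ the flow $\phi_e=q_gp_h/r_0$. The flow out of $g$ and the flow into $g$ both equal $m_g$. So all levels have the same mass, which we normalize to be $1$. Conservation of flow gives
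\[\sum_{e=(g,h)}\phi_e\log\frac{m_g}{\phi_e}=\sum_{e=(g,h)}\phi_e\log\frac{r_0\,p_g}{p_h}=\ell\log r_0 .\]
In the same way $\sum_{e=(g,h)}\phi_e\log(m_h/\phi_e)=\ell\log r_0$. Let $\xi_g\in[\frac12,1]$ be the largest fraction of $m_g$ carried by an arc leaving $g$, and let $\eta_g\in[\frac12,1]$ be the largest fraction carried by an arc entering $g$. Adding the two identities, we get
\begin{equation}\tag{5.4}
\log r_0=\frac1{2\ell}\sum_gm_g\big(H(\xi_g)+H(\eta_g)\big).
\end{equation}

\step{Step 4: Parity.}
For each level, partition $[0,1]$ into consecutive intervals $J_g$ of lengths $m_g$, one for each vertex of $\mathcal G$ at that level, taken in order. For each pair of consecutive levels, partition $[0,1]$ into intervals $J_e$ of lengths $\phi_e$, with the arcs listed as in Step 2. Then $J_g$ is the union of the intervals of the arcs leaving $g$. It is also the union of the intervals of the arcs entering $g$.

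Let $e=(g,h)$. If $h=t(g)^-$, then $e$ is the first arc leaving $g$ and the last arc entering $h$. If $h=t(g)^+$, the reverse is true. In either case,
\begin{equation}\tag{5.5}
J_e\mbox{ is an initial segment of one of }J_g,\,J_h\mbox{ and a final segment of the other.}
\end{equation}

Take $s\in[0,1]$, not an endpoint or midpoint of any of these intervals. Label each level ``left'' or ``right'' according to the half of its interval $J_g$ in which $s$ lies. Since $\ell$ is odd, two cyclically consecutive levels get the same label. Let $e=(g,h)$ be the arc between these levels with $s\in J_e$. By (5.5), either $s$ is in the right half of an interval of which $J_e$ is an initial segment, or it is in the left half of an interval of which $J_e$ is a final segment. For a given $e$, the set of such $s$ has measure at most
\[\max(\phi_e-\tfrac12m_g,\,0)+\max(\phi_e-\tfrac12m_h,\,0).\]
Summing over all arcs gives $1\le\sum_gm_g\big((\xi_g-\frac12)+(\eta_g-\frac12)\big)$. Since $\sum_gm_g=\ell$, this says that
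\[\frac1{2\ell}\sum_gm_g(\xi_g+\eta_g)\ \ge\ \frac{\ell+1}{2\ell}=\frac{k+1}{\ell}.\]

The function $H$ is strictly concave and strictly decreasing on $[\frac12,1]$. So (5.4) and Jensen's inequality give $\log r_0\le H((k+1)/\ell)=H(k/\ell)$. Equality would force every $\xi_g$ and every $\eta_g$ to equal $(k+1)/\ell<1$. But consider an arc $e=(g,h)$ whose interval begins at $0$. Then $J_e$ is an initial segment of both $J_g$ and $J_h$, so by (5.5) it equals one of them. Hence $\xi_g=1$ or $\eta_h=1$. Therefore $a\le r_0<\beta(k/\ell)$.\QED

{\em Proof of Theorem 5.1.} Part (1) follows from Lemma 5.2, together with Theorems 2.1 and 4.1 in the symmetrizable case. Part (2) is Lemmas 5.3 and 5.4. For (3), it remains to consider a simple graph with a cycle of odd length $\ell=2k+1$. Put $A_{ij}=\beta(k/\ell)$ along one direction of this cycle, and $A_{ij}=\epsilon$ on all other arcs. By (2) the resulting game graph is not admissible. But $\varrho(A)\to\beta(k/\ell)<2$ as $\epsilon\to0$.\QED

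\noindent{\bf Remark}\ \ Theorems 2.1, 4.1, and 5.1 settle both finiteness questions for one-way cycles. Each property holds exactly when the mean weight is below the threshold shown here, rounded to four places.
\begin{center}
\begin{tabular}{l|ccccc}
length of the cycle & 3 & 4 & 5 & 6 & 7\\ \hline
terminating & 1.8899 & 1.7548 & 1.6494 & 1.5692 & 1.5070\\
admissible & 1.8899 & 2 & 1.9601 & 2 & 1.9796
\end{tabular}
\end{center}
For two-way examples, give a cycle the amplitudes $-1.9$ in one direction and $-0.05$ in the other, so that $\varrho(A)=1.95$. The triangle with these amplitudes is not admissible. The square is admissible but not terminating.

\result{Corollary 5.5}{Let $(\Gamma,M)$ be a connected two-way game graph in which the amplitude product on each edge is at least $1$. Then $(\Gamma,M)$ is admissible if and only if it is terminating. This happens if and only if $\Gamma$ is a tree and the symmetric matrix with diagonal entries $2$ and off-diagonal entries $-\sqrt{M_{ij}M_{ji}}$ is positive definite.}

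{\em Proof.} Let $\nu$ be a positive right eigenvector of $A$. If $\Gamma$ has a cycle of length $\ell\ge3$, then summing over its edges gives
\[\ell\,\varrho(A)\ \ge\ \sum\big(A_{ij}\nu_j/\nu_i+A_{ji}\nu_i/\nu_j\big)\ \ge\ 2\ell .\]
By Lemma 5.2 the graph is not admissible, and hence not terminating. If $\Gamma$ is a tree, then $M$ is symmetrizable and is similar to the stated matrix. So each of the three conditions is equivalent to $\varrho(A)<2$.\QED

Every E-GCM graph satisfies the hypothesis of this corollary. For such a graph, positive definiteness excludes amplitude products $\ge4$, and the symmetric matrix is then twice the cosine matrix of a Coxeter graph. The connected Coxeter graphs with positive definite cosine matrix are those of types $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, and $I_2(m)$ (see \cite[Chapter 2]{Hum}). This is the list in Theorem 4.1 of \cite{DE}. Restricting to integer amplitudes gives the Dynkin diagrams of Theorem 2.1 there.

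\heading{6.\ \ Termination is not a semialgebraic condition}

For symmetrizable amplitudes, termination amounts to the positivity of finitely many determinants. Here we show that no criterion of this kind exists in general. A set is {\em semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. A function is semialgebraic if its graph is. We use two standard facts from \cite[Chapter 2]{BCR}. First, a set defined from semialgebraic sets by a first-order formula is semialgebraic (Tarski--Seidenberg). Second, a semialgebraic function on a half-line $(s_0,\infty)$ is bounded by a power of its argument near infinity.

\result{Theorem 6.1}{For $n\ge6$, the set of terminating amplitude matrices on the complete graph with $n$ nodes is not semialgebraic.}

{\em Proof.} Suppose it is. By Lemma 3.2, a nonnegative matrix $A$ with zero diagonal has $T(A)<\infty$ if and only if $A\le A'$ for some $A'$ coming from this set. So $\{A:T(A)<\infty\}$ is semialgebraic.

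For $0<a<c_3$ and $\epsilon\ge0$, define $A(a,\epsilon)$ as follows. Take two disjoint one-way triangles with entry $a$ on each arc. Put $A_{ij}=\epsilon$ whenever $\gamma_i$ and $\gamma_j$ lie in different triangles, and leave any other nodes isolated. The function
\[\psi(a)=\sup\{\epsilon\in[0,1]:T(A(a,\epsilon))<\infty\}\]
is semialgebraic. It is positive by Theorem 4.1 and Lemma 3.2. Apply the second fact above to $s\mapsto1/\psi(c_3-1/s)$. We get a positive integer $N$ such that
\begin{equation}\tag{6.1}
\psi(a)\ge(c_3-a)^N\quad\mbox{for all $a$ close enough to $c_3$.}
\end{equation}

Now take $k=1$ and a small $\theta>0$ in the proof of Lemma 5.3. Then $r^3=2\cos\theta$, and (5.1) gives $a=r^4-r^{-2}$. So $(c_3-a)/\theta^2$ has a positive limit as $\theta\to0$. The game constructed there starts from a position with entries $r\sin\theta$, $0$, and $r^{-1}\sin\theta$, all at most $1$. By Lemma 3.2.1 it is a partial play from $\one$ on the triangle. Write its total as $q^2$, with $q>0$. One of its amounts is $r^t\sin t\theta$ with $t=\lceil\pi/(2\theta)\rceil$, and $r\to2^{1/3}$ as $\theta\to0$. Hence $q^2\ge e^{1/(4\theta)}\ge25$ for small $\theta$.

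Put $\epsilon=5/q$, and play for $A(a,\epsilon)$ from $\one$ in stages $j=0,1,2,\ldots$, using the two triangles alternately. In stage $j$, carry out the above play with all amounts multiplied by $q^j$, for a total of $q^{j+2}$. By Lemma 3.2.1 this is allowed if every number on the relevant triangle is at least $q^j$ when the stage begins. That is clear for $j=0$. For $j\ge1$, formula (3.1) shows that each of these numbers is at least
\[\epsilon\,q^{j+1}-2\,(q^{j}+q^{j-2}+q^{j-4}+\cdots)\ \ge\ 5q^j-4q^j=q^j .\]
So $T(A(a,\epsilon))=\infty$, and $\psi(a)\le5/q\le5e^{-1/(8\theta)}$. For small $\theta$ this contradicts (6.1).\QED

\heading{7.\ \ Comments on related work and a remaining problem}

For E-GCM graphs, Eriksson's Comparison Theorem (\cite{ErikThesis}, \cite{ErikDisc}) says that lowering a position preserves convergence. Lemmas 3.1 and 3.2 are our substitute for it. The theorem itself is false for general amplitudes. Take the one-way cycle of length $4$ with entry $a$ on each arc, where $c_4\le a<2$. By the proof of Lemma 5.2, the position $(1,0,1,0)$ has a convergent game sequence. From $(1,0,0,0)$ there is never more than one positive number, so there is only one game sequence. It diverges by Theorems 2.1 and 4.1.

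The pairing of an invariant convex body with a supremum over periodic trajectories in Theorem 2.1 parallels the theory of the joint spectral radius \cite{BW}. The difference is that here each linear map may be applied only on a half-space. The constant $c_n^{\,n}=n^n/(n-1)^{n-1}$ is familiar from the problem of searching on $n$ rays \cite{Gal}, where a cyclic strategy with geometrically growing steps is also extremal. Finiteness does not imply a uniform bound for every reflection process. Barinov \cite{Bar} has shown that a Minkowski billiard trajectory in a polyhedral cone has finitely many reflections, but that their number need not be bounded.

One problem is left open. For every connected game graph we have shown that $\sigma(A)<2$ implies admissibility and that admissibility implies $\varrho(A)<2$, and neither implication can be reversed in general. Our results do not decide admissibility when $\varrho(A)<2\le\sigma(A)$, the graph is neither bipartite nor a one-way cycle, and all its odd cycles satisfy the bound of Theorem 5.1.2. In particular, we do not know whether any connected game graph with $\varrho(A)<c_3=3/\sqrt[3]{4}$ fails to be admissible.

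\end{document}
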